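\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\def\fg{{\mathfrak{g}}}
\def\fh{{\mathfrak{h}}}
\def\fk{{\mathfrak{k}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\BC{{\mathbb{C}}}
\def\BP{{\mathbb{P}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CP{{\mathcal{P}}}
\def\SL{\mathrm{SL}}
\def\LL{\mathrm{L}}
\def\bb{\mathsf{b}}
\def\vv{\mathsf{v}}
\def\wt{\widetilde}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\spn}{span}
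\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Standard Lyndon words beyond affine type]
      {\Large{\textbf{Standard Lyndon words beyond affine type}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the standard Lyndon words of arbitrary symmetrizable Kac-Moody algebras. We prove that they are always convex,
imaginary roots included. We then show that the other two basic features of the finite type theory break down.
Recognizing a standard Lyndon word is NP-hard. The standard Lyndon words of a quantum group can differ from those of
its Lie algebra, and their dependence on $q$ can be given by any prescribed integer polynomial in $(q+q^{-1})^2$.
Both results come from a construction that lets the order on the alphabet change along a word.
\end{abstract}

\maketitle


\section{Introduction}


\subsection{Summary}
\

Let $\fn^+$ be the positive part of a Kac-Moody algebra $\fg$, with generators $\{e_i\}_{i\in I}$. To each order on $I$,
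Lalonde and Ram~\cite{LR} attached a basis $\{\bb[\ell]\}$ of $\fn^+$ made of iterated commutators and indexed by the
standard Lyndon words $\ell$. When $\fg$ is finite dimensional, these words are in bijection with the positive roots, and
their applications rest on three facts:
\begin{enumerate}[leftmargin=1.1cm,label=(\Roman*)]
\item the lexicographic order on them is convex~\cite{R,L};
\item they are computed in polynomial time by Leclerc's algorithm~\cite{L};
\item they are the same for $\fn^+$ and for the quantum group $U_q(\fn^+)$~\cite{L}.
\end{enumerate}

At the end of~\cite{LR}, Lalonde and Ram proposed to study general Kac-Moody algebras through these words.
Avdieiev and Tsymbaliuk~\cite{AT} took up this proposal and extended~(II) to the untwisted affine types. For the same types,
Elkins and Tsymbaliuk proved a version of~(I) in~\cite{ET1}, and showed in~\cite{ET2} that the words along the chains
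$\alpha,\alpha+\delta,\alpha+2\delta,\ldots$ follow periodic patterns (for increasing chains, subject to their Connectivity
conjecture). These works rely on the loop realization of $\fg$.

In the present note, we decide which of (I)--(III) hold for the class of all symmetrizable Kac-Moody algebras.

\smallskip
\noindent
$\bullet$ \emph{Convexity always holds} (Theorem~\ref{thm:convexity}). Orthogonalizing $\{\bb[\ell]\}$ gives a basis
$\{x_\ell\}$ of $\fn^+$ such that, for all standard Lyndon words $u<v$, real or imaginary,
\begin{equation}\label{eq:intro-convex}
  [x_u,x_v]\in \spn\{x_w \,|\, uv\leq w<v\}.
\end{equation}

\noindent
$\bullet$ \emph{There is no polynomial time analogue of Leclerc's algorithm}, unless $\mathrm{P}=\mathrm{NP}$
(Theorem~\ref{thm:NP}). Given a symmetric generalized Cartan matrix, an order and a Lyndon word, it is NP-hard to decide
whether the word is standard.

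\smallskip
\noindent
$\bullet$ \emph{The words depend on $q$} (Theorem~\ref{thm:q}). For every $P\in\BZ[x]$, there are a symmetric generalized
Cartan matrix, an order and a Lyndon word $\ell$ such that
\begin{equation}\label{eq:intro-q}
  \ell \text{ is standard for } U_q(\fn^+) \iff P\big((q+q^{-1})^2\big)\neq 0,
\end{equation}
both for $q=1$ and for every $q\in\BC^\times$ that is not a root of unity. Taking $P=x-4$ shows that (III) fails.

\smallskip
The last two results are deduced from the realization Theorem~\ref{thm:realization}, which is the main new idea of this note.
A word is standard if it is not a combination of the words that branch off from it by a larger letter. Suppose that we
prescribe instead, at each position, an arbitrary set of letters by which one may branch off. We show that this far more
flexible condition is equivalent to the standardness of a single Lyndon word for a larger Cartan matrix.

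The proof of~\eqref{eq:intro-convex} combines the positivity of the contravariant form with a Lie algebra version of the
coproduct formula for Lyndon words. That formula goes back to Kharchenko~\cite{Kh} and Rosso~\cite{R}, see also~\cite{U},
and Angiono~\cite{A} used it to prove convexity for Nichols algebras with finite root systems.

The Cartan matrices in Theorems~\ref{thm:q} and~\ref{thm:NP} vary and have large entries. We make no claim about (II) or (III)
for a prescribed indefinite algebra such as $E_{10}$, and we do not address the Connectivity conjecture.


\subsection{Outline}
\

\noindent
The note is organized as follows:

\smallskip
\noindent
$\bullet$ In Section~\ref{sec:setup}, we fix the notation and restate the Serre relations as recurrences.

\smallskip
\noindent
$\bullet$ In Section~\ref{sec:convexity}, we prove convexity. The later sections do not depend on it.

\smallskip
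\noindent
$\bullet$ In Section~\ref{sec:combs}, we introduce combs and realize each of them by a Lyndon word.

\smallskip
\noindent
$\bullet$ In Section~\ref{sec:q}, we construct combs that evaluate polynomials, and deduce~\eqref{eq:intro-q}.

\smallskip
\noindent
$\bullet$ In Section~\ref{sec:NP}, we construct combs that encode Boolean formulas.


\section{Setup and Notations}\label{sec:setup}

This section collects the known facts that we use, mostly from~\cite{Lo,LR}.


\subsection{Lyndon words}
\

Let $I$ be a finite ordered set. Words in $I$ are ordered lexicographically, a proper prefix of a word being smaller than
the word. We write $|w|$ for the length of $w=i_1\ldots i_r$, and set $\deg w=\alpha_{i_1}+\dots+\alpha_{i_r}$.
A nonempty word is \textbf{Lyndon} if it is smaller than each of its proper suffixes. Let $\LL$ be the set of these words.
For $u<v$ in $\LL$, one has $uv<vu$.

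If $\ell\in\LL$ is not a letter, write $\ell=uv$, where $v$ is the longest proper Lyndon suffix. Then $u\in\LL$ and
$u<\ell<v$. The \textbf{bracketing} is defined by $\bb[i]=e_i$ and $\bb[\ell]=[\bb[u],\bb[v]]$. In the free Lie algebra,
the $\bb[\ell]$ form a basis, and $\bb[\ell]$ equals $\ell$ plus a combination of larger words~\cite[\S5.3]{Lo}. Consequently,
\begin{equation}\label{eq:triangular}
  [\bb[u],\bb[v]]\in\spn\big\{\bb[w] \,\big|\, w\in\LL,\ w\geq\min\{uv,vu\}\big\} \qquad \forall\, u,v\in\LL.
\end{equation}


\subsection{Standard words}
\

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be the Kac-Moody algebra of a symmetrizable generalized Cartan matrix
$A=(a_{ij})_{i,j\in I}$. We identify a word $i_1\ldots i_r$ with the product $e_{i_1}\cdots e_{i_r}\in U(\fn^+)$.
A word is \textbf{standard} if it is not a linear combination of larger words of the same degree.
Let $\SL$ be the set of standard Lyndon words.

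\begin{theorem}[\cite{LR}]\label{thm:LR}
A word $\ell\in\LL$ is standard iff $\bb[\ell]\in\fn^+$ is not a linear combination of the $\bb[v]$ with $v\in\LL$ and
$v>\ell$. The set $\{\bb[\ell]\}_{\ell\in\SL}$ is a basis of $\fn^+$.
\end{theorem}

Outside of Section~\ref{sec:convexity}, the matrix $A$ is symmetric, and we specify it by the integers
$m_{ij}=m_{ji}=-a_{ij}\geq0$ for $i\neq j$. We call $q\in\BC^\times$ \textbf{admissible} if $q=1$ or $q$ is not a root of unity.
Set $[t]=(q^t-q^{-t})/(q-q^{-1})$, with $[t]=t$ for $q=1$. For admissible $q$, we have $[t]\neq0$ for all integers $t\neq0$.
The algebra $U_q=U_q(\fn^+)$ is generated over $\BC$ by $\{e_i\}_{i\in I}$ subject to
\begin{equation}\label{eq:Serre}
  \sum_{k=0}^{m_{ij}+1}(-1)^k\qbin{m_{ij}+1}{k}\,e_i^k\,e_j\,e_i^{m_{ij}+1-k}=0 \qquad \forall\, i\neq j.
\end{equation}
Standard words for $U_q$ are defined as above. By~\cite{GK}, we have $U_1=U(\fn^+)$.


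\subsection{Serre functions}
\

We say that a function $f$ on an interval of integers lies in $\CP_n$ if
\[
  \sum_{k=0}^{n+1}(-1)^k\qbin{n+1}{k}f(t+k)=0
\]
whenever $t$ and $t+n+1$ belong to that interval.

\begin{lemma}\label{lem:Pn}
Let $q$ be admissible.

\smallskip
\noindent
(a) Any product $[t-\nu_1]\cdots[t-\nu_n]$ with $\nu_1,\ldots,\nu_n\in\BZ$ lies in $\CP_n$.

\smallskip
\noindent
(b) If $f\in\CP_n$ is defined on $\{0,\ldots,T\}$ with $T\geq n$ and vanishes for $t<n$, then $f(t)=\qbin{t}{n}f(n)$ for all $t$.
\end{lemma}

\begin{proof}
By the $q$-binomial theorem, the characteristic roots of the recurrence are $q^n,q^{n-2},\ldots,q^{-n}$. This gives (a).
In (b), both sides lie in $\CP_n$ by (a), and they agree for $0\leq t\leq n$.
\end{proof}

A function $\varphi$ on the words of a fixed degree defines a linear form on the corresponding component of $U_q$ iff
\begin{equation}\label{eq:Serre-function}
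  \big(t\mapsto\varphi(x\,i^t\,j\,i^{T-t}\,x')\big)\in\CP_{m_{ij}}
\end{equation}
for all $i\neq j$, all $T$ and all words $x,x'$ for which this makes sense, cf.~\cite{L}. We then call $\varphi$ a
\textbf{Serre function}. Condition~\eqref{eq:Serre-function} for the ordered pair $(i,j)$ is vacuous if $i$ occurs at most
$m_{ij}$ times in the given degree. If $m_{ij}=0$, we say that $i$ and $j$ commute.


\section{Convexity}\label{sec:convexity}


\subsection{Preliminaries}
\

In this section, $A$ is any symmetrizable generalized Cartan matrix. We work over $\BR$ and write $\fn=\fn^+$.
Let $(\cdot,\cdot)$ be a standard invariant form on $\fg$, and let $x\mapsto x^*$ be the anti-involution that fixes $\fh$ and
swaps the Chevalley generators $e_i,f_i$. The form $\langle x,y\rangle=(x,y^*)$ is symmetric and $*$-invariant, distinct root
spaces are orthogonal for it, and $\ad x^*$ is adjoint to $\ad x$. By~\cite[Theorem~11.7]{K}, it is positive definite on $\fn$.

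Define $\partial\colon\fn\to\fn\otimes\fn$ by $\langle\partial x,z\otimes t\rangle=\langle x,[z,t]\rangle$.
The following identity is the cocycle condition for the standard Lie bialgebra structure of~\cite{D}.

\begin{lemma}\label{lem:cocycle}
For $x,y\in\fn$ of degrees $\beta,\gamma$, we have
\[
  \partial[x,y]=x\cdot\partial y-y\cdot\partial x-(\beta,\gamma)(x\otimes y-y\otimes x),
\]
where the dot denotes the adjoint action on $\fn\otimes\fn$.
\end{lemma}

\begin{proof}
For homogeneous $z,t\in\fn$, adjointness and the Jacobi identity give
\[
  \langle[x,y],[z,t]\rangle=\langle[z^*,x],[t,y^*]\rangle-\langle[z^*,y],[t,x^*]\rangle.
\]
Split the first term on the right along $\fg=\fn^+\oplus\fn^-\oplus\fh$. The three parts are the pairings of $z\otimes t$ with
$-(1\otimes\ad y)\partial x$, with $(\ad x\otimes1)\partial y$, and with $-(\beta,\gamma)\,x\otimes y$, respectively.
The second term is obtained by swapping $x$ and $y$.
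\end{proof}

For $\ell\in\LL$, set
\[
  \fn_{>\ell}=\spn\{\bb[v] \,|\, v\in\LL,\ v>\ell\},\qquad M_\ell=\fn\otimes\fn_{>\ell}+\fn_{>\ell}\otimes\fn.
\]
By~\eqref{eq:triangular}, $\fn_{>\ell}$ is a subalgebra. Hence it preserves $M_\ell$.

\begin{lemma}\label{lem:coideal}
For any $\ell\in\LL$, we have $\partial\bb[\ell]\in M_\ell$.
\end{lemma}

\begin{proof}
We argue by induction on $|\ell|$, starting from $\partial e_i=0$. Let $\bb[\ell]=[\bb[u],\bb[v]]$ with $\ell=uv$, and
consider the three terms of Lemma~\ref{lem:cocycle}. The last one lies in $M_\ell$, as $v>\ell$.

By induction and homogeneity, $\partial\bb[u]$ is a sum of pure tensors, each having a factor $\bb[w]$ with $w>u$ and $|w|<|u|$.
Such a word satisfies $w>uv$. Thus $\partial\bb[u]\in M_\ell$, and so $\bb[v]\cdot\partial\bb[u]\in M_\ell$.

Likewise, $\partial\bb[v]$ is a sum of pure tensors, each having a factor $\bb[w]$ with $w>v$. This factor lies in
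$\fn_{>\ell}$. So does $[\bb[u],\bb[w]]$, by~\eqref{eq:triangular} and $wu>uw>uv$. Hence $\bb[u]\cdot\partial\bb[v]\in M_\ell$.
\end{proof}


\subsection{Convexity and its corollaries}
\

For $\ell\in\SL$, let $x_\ell$ be the orthogonal projection of $\bb[\ell]$ to the orthogonal complement of $\fn_{>\ell}$.
By Theorem~\ref{thm:LR} and positivity, $\{x_\ell\}_{\ell\in\SL}$ is an orthogonal basis of $\fn$ consisting of root vectors,
and the $x_v$ with $v>\ell$ span $\fn_{>\ell}$.

\begin{theorem}[Convexity]\label{thm:convexity}
For any symmetrizable $A$, any order on $I$, and any $u<v$ in $\SL$, we have
$[x_u,x_v]\in\spn\{x_w \,|\, w\in\SL,\ uv\leq w<v\}$.
\end{theorem}

\begin{proof}
The vector $x_u$ is a combination of the $\bb[u']$ with $u'\geq u$ and $|u'|=|u|$, and similarly for $x_v$.
For such words, $u'v'\geq uv$ and $v'u'\geq vu>uv$. By~\eqref{eq:triangular}, only $w\geq uv$ can occur.

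Now let $w\geq v$. By Lemma~\ref{lem:coideal}, we have $\partial x_w\in M_w$. Both $x_u$ and $x_v$ are orthogonal to $\fn_{>w}$.
Hence $\langle x_w,[x_u,x_v]\rangle=\langle\partial x_w,x_u\otimes x_v\rangle=0$.
\end{proof}

For a positive real root $\alpha$, let $\SL(\alpha)$ be the unique standard Lyndon word of degree $\alpha$.

\begin{corollary}\label{cor:convexity}
(a) Let $\alpha,\beta$ be positive real roots such that $\alpha+\beta$ is a root. Then some standard Lyndon word of degree
$\alpha+\beta$ lies strictly between $\SL(\alpha)$ and $\SL(\beta)$.

\smallskip
\noindent
(b) Fix $\ell\in\LL$, and let $\fm$ and $\fk$ be spanned by the $x_v$ with $v\geq\ell$ and with $v<\ell$, respectively.
Then $\fk^*\oplus\fh\oplus\fm$ is a subalgebra of $\fg$.
\end{corollary}

\begin{proof}
Part (a) holds since $[\fg_\alpha,\fg_\beta]\neq0$, by $\mathfrak{sl}_2$-theory~\cite[Proposition~3.6]{K}.
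In (b), both $\fm$ and $\fk$ are subalgebras by Theorem~\ref{thm:convexity}. For $x,y\in\fm$ and $z,t\in\fk$, we get
$\langle[z^*,x],t\rangle=\langle x,[z,t]\rangle=0$ and $\langle[z^*,x],y^*\rangle=\langle z,[x,y]\rangle=0$.
So $[z^*,x]$ has no component in $\fk$ or in $\fm^*$.
\end{proof}

\begin{remark}
In the untwisted affine types, part (a) contains the convexity for real roots proved in~\cite{ET1}. The imaginary roots
$m_k(\alpha)$ and $M_k(\alpha)$ of~\cite{ET1,ET2} label the smallest and the largest word in the expansion of
$h_\alpha t^k$ in the basis $\{x_\ell\}$.
\end{remark}


\section{Combs}\label{sec:combs}


\subsection{Preliminaries}
\

From now on, $A$ is symmetric, $q$ is admissible, and no order on $I$ is fixed in advance.

\begin{definition}\label{def:comb}
A \textbf{comb} is a nonempty word $u=i_1\ldots i_r$ together with a set $K_p\subset I\setminus\{i_p\}$ for each position $p$.
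Its \textbf{teeth} are the words $i_1\ldots i_{p-1}j$ with $j\in K_p$. The comb is \textbf{independent} at $q$ if $u$ does
not lie in the right ideal of $U_q$ generated by the teeth.
\end{definition}

A comb is independent iff it has a \textbf{witness}, that is, a Serre function $\varphi$ in degree $\deg u$ that satisfies
$\varphi(u)\neq0$ and vanishes on all words starting with a tooth.

We say that a total order on a subset $I'\subset I$ \textbf{governs} the position $p$ if $i_p\in I'$ and
$K_p=\{j\in I' \,|\, j>i_p\}$. If one order on $I$ governs all positions, then the comb is independent iff $u$ is standard
for that order.

\begin{example}\label{ex:A3}
Consider type $A_3$, with letters $i,y,j$ and $y$ in the middle. Take $u=(ijj)^3y$, with the teeth $(ijj)^sy$ for $s=0,1,2$.
As $\varphi$ runs through the Serre functions, $s\mapsto\varphi\big((ijj)^sy(ijj)^{3-s}\big)$ runs through the span of the
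products $f(s)g(2s)$ with $f,g\in\CP_1$. For $q=1$, these are the polynomials of degree $\leq2$, so there is no witness.
For $q\neq1$, this is the span of $q^{\pm s},q^{\pm3s}$, which contains $[s][s-1][s-2]$. Thus the comb is independent iff $q\neq1$.
\end{example}

To control the size of our constructions, we shall treat several parts of a comb at once.

\begin{definition}\label{def:blocks}
A \textbf{block decomposition} of a comb consists of a partition $I=I_1\sqcup\dots\sqcup I_N$ and a factorization
$u=u_1\cdots u_Nv$, such that each $u_b$ is nonempty and $\{i_p\}\cup K_p\subset I_b$ at every position $p$ of $u_b$.
We call $u_1,\ldots,u_N$ the \textbf{blocks} and $v$ the \textbf{tail}.
\end{definition}

Letters from different sets $I_b$ need not commute. Every comb has a block decomposition with $N=1$ and an empty tail.


\subsection{Changing the order}\label{ssec:insertion}
\

Fix a comb with a block decomposition. Assume that $u_b=u'_bu''_b$ for each $b$, where $u'_b$ is nonempty and all its positions are
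governed by one order $\prec$ on $I_b$. We shall encode $\prec$ in the Cartan matrix.

Choose integers $n_j$ for $j\in I$, with $|u|\leq n_j\leq|u|+|I|$, so that
\begin{equation}\label{eq:n}
  j\succ i\iff n_j<n_i \qquad \text{for } i,j \text{ in the same } I_b.
\end{equation}
Introduce new letters $a_1,\ldots,a_N$. Replace each letter $i$ of $u'_b$ by $a_b^{n_i}i$, except for the last one, which we
replace by $a_b^{n_i}i\,a_b$. Call the result $\wt u'_b$, and let $T_b$ be the number of letters $a_b$ in it. Set
\[
  \wt u=\wt u'_1u''_1\cdots\wt u'_Nu''_N\,v,
\]
and extend the Cartan matrix by
\[
  m_{a_bj}=n_j \ \ (j\in I_b),\qquad m_{a_bj}=0 \ \ (j\in I\setminus I_b),\qquad m_{a_ba_c}=|\wt u| \ \ (b\neq c).
\]
We make $\wt u$ into a comb. On $u''_1,\ldots,u''_N,v$, we keep the old sets $K_p$. On $\wt u'_b$, we allow \emph{any} sets
that are permitted by Definition~\ref{def:comb} and satisfy:
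\begin{enumerate}[leftmargin=1cm,label=(\roman*)]
\item each of them is contained in $I_b\cup\bigcup_{c>b}\big(I_c\cup\{a_c\}\big)$;
\item at each occurrence of $a_b$, the set contains $I_b$.
\end{enumerate}

\begin{proposition}\label{prop:insertion}
For every admissible $q$, the comb $\wt u$ is independent iff the comb $u$ is independent.
\end{proposition}

\begin{proof}
\emph{From a witness $\varphi$ for $\wt u$ to a witness for $u$.} Consider the Serre function
\[
  F(y)=\varphi(a_1^{T_1}\cdots a_N^{T_N}\,y).
\]
For a prefix $x$ of $u$, let $\wt x$ be the prefix of $\wt u$ that replaces it, and let $z_x$ be the word formed by the new
letters of $\wt u$ to the right of $\wt x$. We show by induction on $|x|$ that there is a scalar $\eta_x\neq0$ with
\begin{equation}\label{eq:transport}
  F(xy)=\eta_x\,\varphi(\wt x\,z_x\,y) \qquad \forall\, y.
\end{equation}
This is clear for the empty prefix. Assume it for $x$, let $i$ be the next letter of $u$, and let $K$ be the set at that
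position. We prove~\eqref{eq:transport} for $xi$, and also that $F(xjy)=0$ for $j\in K$. There are two cases:
\begin{itemize}[leftmargin=0.7cm]

\item
If the position lies in some $u''_b$ or in $v$, then $z_x$ commutes with every $j\in K\cup\{i\}$. So
$F(xjy)=\eta_x\varphi(\wt x\,j\,z_x\,y)$ for such $j$, which gives both claims.

\item
If the position lies in $u'_b$, then $z_x=a_b^Tz$, where $T>n_i$ and $z$ commutes with $I_b$. For $j\in I_b$, the function
$f_j(t)=\varphi(\wt x\,a_b^t\,j\,a_b^{T-t}zy)$ lies in $\CP_{n_j}$, and it vanishes for $t<n_i$ by (ii). Moreover,
$F(xjy)=\eta_xf_j(T)$. If $j\in K$, then $n_j<n_i$ by~\eqref{eq:n}, so $f_j=0$ by Lemma~\ref{lem:Pn}(b). For $j=i$, the same
lemma gives $f_i(T)=\qbin{T}{n_i}f_i(n_i)$, which is~\eqref{eq:transport} for $xi$.

\end{itemize}
Thus $F$ vanishes on the words starting with a tooth, and $F(u)=\eta_u\varphi(\wt u)\neq0$.

\smallskip
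\emph{From a witness $F$ for $u$ to a witness for $\wt u$.} For $\nu\geq0$, set
\[
  \lambda_{b,\nu}(t)=\begin{cases} [t-\nu] & \text{if } \nu<T_b,\\ [t+1] & \text{if } \nu\geq T_b. \end{cases}
\]
Let $w$ be a word of degree $\deg\wt u$, and let $\bar w$ be obtained by erasing its new letters. Given $b$, let
$j_1,j_2,\ldots$ be the letters of $w$ that belong to $I_b$, read from left to right. Let $t_k$ be the number of letters $a_b$
to the left of $j_k$, and let $s_k=n_{j_1}+\dots+n_{j_k}$, with $s_0=0$. Define
\begin{equation}\label{eq:lift}
  g_b(w)=\prod_{k\geq1}\ \prod_{s_{k-1}\leq\nu<s_k}\lambda_{b,\nu}(t_k),\qquad
  \varphi(w)=\chi(w)\,F(\bar w)\prod_{b=1}^N g_b(w).
\end{equation}
Here $\chi(w)=1$ if the new letters of $w$ form the word $a_1^{T_1}\cdots a_N^{T_N}$, and $\chi(w)=0$ otherwise.

We first verify~\eqref{eq:Serre-function} for each ordered pair of letters:
\begin{itemize}[leftmargin=0.7cm]

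\item
For two old letters, the words involved differ by rearranging a factor without new letters. The letters from $I_b$ in that
factor share the same $t_k$, and together they use the same range of $\nu$ in any arrangement. So $\chi$ and all $g_b$ are constant,
and the condition holds because it holds for $F$.

\item
For $(a_b,j)$ with $j\in I_b$, the only thing that varies is one number $t_k$ in $g_b$. It enters through $n_j$ factors,
so Lemma~\ref{lem:Pn}(a) applies.

\item
Swapping $a_b$ with an adjacent letter $j\in I\setminus I_b$ changes nothing in~\eqref{eq:lift}.

\item
For $(j,a_b)$ with $j\in I_b$, and for $(a_b,a_c)$, the condition is vacuous.

\end{itemize}
Next, take $w=\wt u$. We have $t_k=s_k$ for the letters of $u'_b$, and $t_k=T_b$ for the remaining letters from $I_b$.
So no factor of $g_b$ vanishes, and $\varphi(\wt u)\neq0$.

Finally, let $w$ start with a tooth whose last letter is $j$. If the tooth is attached to some $u''_b$ or to $v$, then
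$F(\bar w)=0$. Assume that it is attached to $\wt u'_b$. By (i), there are three cases:
\begin{itemize}[leftmargin=0.7cm]

\item
If $j=a_c$ with $c>b$, then $\chi(w)=0$, because $\wt u'_b$ ends with $a_b$.

\item
If $j\in I_c$ with $c>b$, then $g_c(w)$ contains the factor $\lambda_{c,0}(0)=0$.

\item
If $j\in I_b$, then $j=j_k$, where $j_1\ldots j_{k-1}$ is a prefix of $u'_b$, and $t_k=s_{k-1}+t<T_b$ with $t\geq0$.
If $t<n_j$, then $g_b(w)$ contains the factor $\lambda_{b,t_k}(t_k)=0$. This covers the case $j_1\ldots j_{k-1}=u'_b$, where $t=0$.
Otherwise, let $i$ be the $k$-th letter of $u'_b$. Then $t\leq n_i$, with $t<n_i$ if $j=i$. So $t\geq n_j$ forces $j\succ i$
by~\eqref{eq:n}, and then $F(\bar w)=0$.

\end{itemize}
Hence $\varphi$ is a witness for $\wt u$.
\end{proof}


\subsection{Realization}
\

Conditions (i) and (ii) do not mention $\prec$. We can therefore let any order that we like govern the words $\wt u'_b$,
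provided that $a_b$ is placed below $I_b$.

\begin{theorem}[Realization]\label{thm:realization}
(a) For any comb, there are a symmetric generalized Cartan matrix $A'$, an order on its alphabet, and a Lyndon word $\ell$
such that, for every admissible $q$,
\[
  \ell \text{ is standard for the algebra } U_q \text{ of } A' \iff \text{the comb is independent at } q.
\]

\noindent
(b) Fix $k$. Assume that the comb is given with a block decomposition whose blocks have length $\leq k$, and with an order on $I$
that governs the tail. Then $A'$ (with entries in unary), the order and $\ell$ can be computed in time polynomial in the size
of the comb and of $A$ (with entries in unary).
\end{theorem}

\begin{proof}
Every comb satisfies the assumption of (b) for some $k$, so we work in that setting. A single position of $u_b$ is always governed
by some order on $I_b$. Hence each block splits into at most $k$ consecutive segments, each governed by one order on $I_b$.
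In each application of Proposition~\ref{prop:insertion} below, we put the new letters at the bottom of the order that
governs the tail, so that it continues to do so.

\smallskip
\noindent
\emph{Step 1.} Apply Proposition~\ref{prop:insertion}, with $u'_b$ the first segment of $u_b$. Add $a_b$ to $I_b$, and put it at
the bottom of the order of each segment. Let the order of the second segment (or of the first, if there is only one) govern
$\wt u'_b$. Conditions (i) and (ii) hold. The new comb has a block decomposition, in which the first two segments of each block
have merged. After $k-1$ such rounds, each block is governed by one order on $I_b$.

\smallskip
\noindent
\emph{Step 2.} Apply Proposition~\ref{prop:insertion} with $u'_b=u_b$, and let all the words $\wt u'_b$ be governed by one order
of the form $a_1<I_1<a_2<I_2<\cdots$. Again (i) and (ii) hold. The comb now consists of at most two segments, each governed
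by an order on the whole alphabet. View it as a single block with an empty tail, and perform one more round of Step~1.
We obtain a word $w$ and an order such that $w$ is standard iff the original comb is independent.

\smallskip
\noindent
\emph{Step 3.} Add a new smallest letter $a$, with $m_{aj}=|w|$ for all other $j$. Then $\ell=aw$ is Lyndon.
If $w$ is not standard, then neither is $\ell$. If $F$ is a witness for $w$, set $\varphi(ax)=F(x)$, and let $\varphi$ vanish
on the words that do not start with $a$. All conditions~\eqref{eq:Serre-function} involving $a$ are vacuous in degree
$\deg\ell$, so $\varphi$ is a witness for $\ell$.

\smallskip
None of these choices depends on $q$. Each application of Proposition~\ref{prop:insertion} takes $L=|u|+|I|$ to $O(L^2)$
and creates matrix entries of size $O(L^2)$. There are $k+1$ applications, which proves (b).
\end{proof}

\begin{remark}
For a single block with an empty tail, Step~2 can be omitted. Example~\ref{ex:A3} has length $10$, so it yields a Lyndon word in
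$3+9+1=13$ letters that is standard for all admissible $q\neq1$, but is not standard for the Lie algebra $\fn^+$.
\end{remark}


\section{Dependence on $q$}\label{sec:q}


\subsection{Preliminaries}
\

We shall evaluate polynomials by composing projective transformations, in the spirit of von Staudt's constructions and of
their use in Mn\"ev's universality theorem~\cite{M}. For $t\in\BZ$, set
\[
  \vv(t)=\big([2][t],\,[t+1]\big)\in\BC^2.
\]
Since $[t][t'+1]-[t+1][t']=[t-t']$, these vectors are pairwise non-proportional. We use them to view $\BZ$ as a subset of $\BP^1$.
The two coordinates of $\vv$ form a basis of $\CP_1$. This space is stable under the maps $t\mapsto s\pm t$, so these maps
extend to projective transformations.

\begin{definition}\label{def:elementary}
Given integers $0\leq a<b<c$ and $c'<b'<a'=0$, the projective transformation of $\BP^1$ that takes $(a,b,c)$ to $(a',b',c')$
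is called \textbf{elementary}.
\end{definition}

These integers determine an elementary transformation for every admissible $q$.

\begin{lemma}\label{lem:polynomial}
For any $P\in\BZ[x]$, there are elementary transformations $\gamma_1,\ldots,\gamma_R$, with $R\geq1$ and with defining integers
independent of $q$, such that $\gamma_R\cdots\gamma_1$ fixes $0$ iff $P([2]^2)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of nonempty products of elementary transformations, viewed as families indexed by the admissible $q$.
The reflections $t\mapsto a-t$ with $a\geq0$ are elementary, so $\Gamma$ contains all the maps $t\mapsto s\pm t$.
Composing with these on both sides, we see that $\Gamma$ contains every transformation that takes an increasing triple of
integers to another such triple. It thus contains the group that they generate.

Put $\tau=[2]^2$, so that $\tau-1=[3]\neq0$. Use the ratio of the two coordinates as an affine coordinate $\zeta$ on $\BP^1$.
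The points $-2,-1,0,1,2$ then have coordinates $\tau,\infty,0,1,\frac{\tau}{\tau-1}$. Consider the following three
transformations:
\begin{align*}
  \sigma_1&\colon(-1,0,1)\mapsto(-1,0,2), & \zeta&\mapsto\tfrac{\tau}{\tau-1}\,\zeta,\\
  \sigma_2&\colon(-2,-1,0)\mapsto(-2,-1,1), & \zeta&\mapsto1+\tfrac{\tau-1}{\tau}\,\zeta,\\
  \sigma_3&\colon(-1,1,2)\mapsto(-1,0,1), & \zeta&\mapsto(\tau-1)(\zeta-1).
\end{align*}
Then $\sigma_2\sigma_1$ is the translation $\zeta\mapsto\zeta+1$, while $\sigma_3\sigma_1$ is an affine map with slope $\tau$.
Conjugating the former by powers of the latter gives the translations by all $\tau^k$. Hence $\Gamma$ contains
$\zeta\mapsto\zeta+P(\tau)$.
\end{proof}

The next lemma expresses an elementary transformation through a linear dependence among pure tensors.

\begin{lemma}\label{lem:step}
Let $\gamma$ be as in Definition~\ref{def:elementary}, and let $\xi\subset\BC^2$ be a line. A vector $\eta\in\BC^2$ satisfies
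\[
  \vv(c)\otimes\eta\ \in\ \xi\otimes\vv(c')+\BC\,\vv(a)\otimes\vv(b')+\BC\,\vv(b)\otimes\vv(a')
\]
iff it lies on the line $\gamma(\xi)$.
\end{lemma}

\begin{proof}
Rescale $\vv(a),\vv(b),\vv(c)$ to nonzero vectors $X,Y,Z$ with $Z=X+Y$, and do the same for the primed vectors.
Then $\gamma$ is induced by the linear map $X\mapsto X'$, $Y\mapsto Y'$. Let $\xi$ be spanned by $\alpha X+\beta Y$.
The equation
\[
  Z\otimes\eta=\lambda(\alpha X+\beta Y)\otimes Z'+\mu\,X\otimes Y'+\nu\,Y\otimes X'
\]
is equivalent to $\eta=\lambda\alpha Z'+\mu Y'=\lambda\beta Z'+\nu X'$. This can be solved for $\mu,\nu$ iff
$\eta=\lambda(\alpha X'+\beta Y')$.
\end{proof}


\subsection{Universality}
\

We now turn a product of elementary transformations into a comb.

\begin{proposition}\label{prop:machine}
For any elementary $\gamma_1,\ldots,\gamma_R$ with $R\geq1$, there is a comb that is independent at an admissible $q$ iff
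$\gamma_R\cdots\gamma_1$ does not fix $0$.
\end{proposition}

\begin{proof}
Let $\gamma_r$ take $(a_r,b_r,c_r)$ to $(0,b'_r,c'_r)$. Consider the following points of $\BZ^{R+1}$, where $1\leq r\leq R$:
\begin{align*}
  p_0&=(0,c'_1,\ldots,c'_R), & p_{2r-1}&=(c_1,\ldots,c_{r-1},a_r,b'_r,c'_{r+1},\ldots,c'_R),\\
  p_{2R+1}&=(c_1,\ldots,c_R,0), & p_{2r}&=(c_1,\ldots,c_{r-1},b_r,0,c'_{r+1},\ldots,c'_R).
\end{align*}
They are distinct, and $p_0\leq p_1\leq\dots\leq p_{2R+1}$ in each coordinate.

Take the alphabet $\{y,j_0,\ldots,j_R\}$, where $m_{yj_r}=1$ and the letters $j_r$ commute. A word in the letters $j_r$ encodes
a monotone lattice path starting at $p_0$. Choose such a path that passes through all the $p_k$ and ends at $p_{2R+1}$,
and let $u$ be its word followed by $y$. For each $k\leq2R$, we declare the prefix that reaches $p_k$, followed by $y$, to be a tooth.

Modulo commutation, a word of degree $\deg u$ is determined by the point $p=(t_0,\ldots,t_R)$ reached just before $y$.
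The Serre functions are the functions of $p$ that lie in $\CP_1$ in each coordinate, and each coordinate takes at least two values.
So this component of $U_q$ is isomorphic to $(\BC^2)^{\otimes(R+1)}$, with the word of $p$ going to
$\vv(p)=\vv(t_0)\otimes\dots\otimes\vv(t_R)$. The comb is independent iff $\vv(p_{2R+1})$ is not in the span of
$\vv(p_0),\ldots,\vv(p_{2R})$.

Let $W_r\subset(\BC^2)^{\otimes(r+1)}$ be spanned by the tensors formed from the first $r+1$ coordinates of $p_0,\ldots,p_{2r}$.
Set $z_r=\vv(c_1)\otimes\dots\otimes\vv(c_r)$ and $\xi_r=\gamma_r\cdots\gamma_1(\BC\vv(0))$. We claim that
\begin{equation}\label{eq:state}
  z_r\otimes\eta\in W_r\iff\eta\in\xi_r.
\end{equation}
This is clear for $r=0$. For $r\geq1$, we have
\[
  W_r=W_{r-1}\otimes\vv(c'_r)+\BC\,z_{r-1}\otimes\vv(a_r)\otimes\vv(b'_r)+\BC\,z_{r-1}\otimes\vv(b_r)\otimes\vv(0).
\]
If we decompose $z_r\otimes\eta$ accordingly, then its first summand lies in $z_{r-1}\otimes\BC^2\otimes\BC^2$, as the other
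terms do. By induction, the elements of $W_{r-1}\otimes\vv(c'_r)$ with this property form the line
$z_{r-1}\otimes\xi_{r-1}\otimes\vv(c'_r)$. So~\eqref{eq:state} follows from Lemma~\ref{lem:step}.
Taking $r=R$ and $\eta=\vv(0)$ finishes the proof.
\end{proof}

Lemma~\ref{lem:polynomial}, Proposition~\ref{prop:machine} and Theorem~\ref{thm:realization}(a) together give the main result
of this section.

\begin{theorem}[Universality]\label{thm:q}
For any $P\in\BZ[x]$, there are a symmetric generalized Cartan matrix, an order on its alphabet, and a Lyndon word $\ell$
with the following property. For every admissible $q$, the word $\ell$ is standard for $U_q(\fn^+)$ iff
$P\big((q+q^{-1})^2\big)\neq0$.
\end{theorem}

Standardness is a rank condition on matrices with entries in $\BZ[q,q^{-1}]$. So all transcendental $q$ have the same standard
words, which are also those of the quantum group over $\mathbb{Q}(q)$. We call these words \emph{generic}.

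\begin{corollary}\label{cor:q}
An admissible $q_0$ has the generic standard Lyndon words for all symmetric generalized Cartan matrices and all orders iff
$q_0$ is transcendental. In particular, the standard Lyndon words of $\fn^+$ are not always the generic ones.
\end{corollary}

\begin{proof}
For an algebraic $q_0$, apply Theorem~\ref{thm:q} to a nonzero $P$ that vanishes at $(q_0+q_0^{-1})^2$.
\end{proof}


\section{Complexity}\label{sec:NP}


\subsection{The comb of a formula}
\

In this section $q=1$, so that $\CP_1$ consists of the affine functions. Let $\Phi$ be a Boolean formula in conjunctive normal
form, with three literals in each clause. We introduce the following letters:
\begin{itemize}[leftmargin=0.7cm]
\item $y_X$, $c_X$ and $c_{\bar X}$ for each variable $X$, where $\bar X$ is the negation of $X$;
\item $y_C$ for each clause $C$;
\item $z_o$ and $d_o$ for each occurrence $o$ of a literal in a clause.
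\end{itemize}
We join $y_X$ to $c_X$ and to $c_{\bar X}$. If $o$ is an occurrence of the literal $\lambda$ in the clause $C$, we join
$c_\lambda$ to $z_o$, $z_o$ to $d_o$, and $d_o$ to $y_C$. Set $m_{ij}=1$ for joined letters, and $m_{ij}=0$ otherwise.

The comb $u$ of $\Phi$ consists of the following three parts, in this order.
\begin{enumerate}[leftmargin=0.8cm]

\item
For each variable $X$, the block $u_X=c_X\,c_{\bar X}\,y_X\,c_X\,c_{\bar X}$. Its five sets $K_p$ are
$Z_X\cup\{y_X\}$, $Z_X$, $Z_X$, $\emptyset$, $\emptyset$, where $Z_X$ consists of the letters $z_o$ for the occurrences of
$X$ and $\bar X$. Its alphabet is $Z_X\cup\{y_X,c_X,c_{\bar X}\}$.

\item
For each clause $C$, the block $D_C^4$, where $D_C$ is the product of the three letters $d_o$ with $o$ in $C$.
We put $K_p=\{y_C\}$ at the first letter of each copy of $D_C$, and $K_p=\emptyset$ elsewhere. Its alphabet consists of
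$y_C$ and these three letters.

\item
The tail $\prod_oz_o\cdot\prod_od_o\cdot\prod_Cy_C$. It is governed by an order in which its letters decrease from left to
right and exceed all other letters.

\end{enumerate}
Every letter of the tail is the last occurrence of that letter in $u$. Hence no word of degree $\deg u$ starts with a tooth
attached to the tail.

The letters $y_X,y_C,z_o$ occur once in $u$. So a function $\varphi$ in this degree is a Serre function iff it respects
commutation and $\varphi(x\,c^t\,y\,c^{T-t}x')$ is affine in $t$, for every letter $c$ of the form $c_\lambda$ or $d_o$ and every
letter $y$ joined to $c$.

\begin{lemma}\label{lem:sat}
If $\Phi$ is satisfiable, then its comb is independent.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For a word of degree $\deg u$, let $\#(c,y)$ be the number of letters $c$ to the left of $y$,
and write $t_+=\max\{t,0\}$. For a literal $\lambda\in\{X,\bar X\}$, and for an occurrence $o$ of $\lambda$ in $C$, set
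\begin{align*}
  \varphi_{c_\lambda}&=\big(\min\nolimits_{o'}\#(c_\lambda,z_{o'})-\#(c_\lambda,y_X)\big)_+, &
  \varphi_{d_o}&=\big(\#(d_o,y_C)-\#(d_o,z_o)\big)_+
\end{align*}
if $\lambda$ is true. Here $o'$ runs through the occurrences of $\lambda$, and $\varphi_{c_\lambda}=1$ if there are none.
If $\lambda$ is false, set $\varphi_{c_\lambda}=\#(c_\lambda,y_X)$ and $\varphi_{d_o}=\#(d_o,z_o)$. Let $\varphi$ be the product
of all these functions. It respects commutation.

In the words $x\,c^t\,y\,c^{T-t}x'$, only $\#(c,y)$ varies with $t$. It runs through an interval whose interior contains no other
number $\#(c,y')$. Only the factor $\varphi_c$ depends on it, and this dependence is piecewise affine, with breaks only at the
numbers $\#(c,y')$. Hence $\varphi$ is a Serre function.

For the word $u$, the numbers $\#(c_\lambda,y_X)$, $\#(c_\lambda,z_o)$, $\#(d_o,z_o)$, $\#(d_o,y_C)$ are $1,2,4,5$.
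So $\varphi(u)\neq0$. It remains to consider a word that starts with a tooth:
\begin{itemize}[leftmargin=0.7cm]
\item If the tooth ends with $y_X$, then $\varphi_{c_\lambda}=0$ for the false literal $\lambda\in\{X,\bar X\}$.
\item If it ends with $z_o$, for an occurrence $o$ of $\lambda\in\{X,\bar X\}$, then $z_o$ precedes $y_X$ and every $d_o$.
So $\varphi_{c_\lambda}=0$ if $\lambda$ is true, and $\varphi_{d_o}=0$ if $\lambda$ is false.
\item If it ends with $y_C$, then $y_C$ precedes every $z_o$. So $\varphi_{d_o}=0$ for an occurrence $o$ of a true literal in $C$.
\end{itemize}
Thus $\varphi$ is a witness.
\end{proof}

\begin{lemma}\label{lem:unsat}
If the comb of $\Phi$ is independent, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $J\subset U_1$ be the right ideal generated by the teeth. We first derive two families of elements of $J$.

Let $x$ be the prefix of $u$ that precedes the block $u_X$. Write $c=c_X$, $\bar c=c_{\bar X}$, $y=y_X$, and let
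$z,\bar z\in Z_X$ be joined to $c,\bar c$, respectively. We claim that
\begin{equation}\label{eq:variable}
  x\,u_X\,z\bar z\in J.
\end{equation}
The element $h(s,t)=x\,c^s\bar c^{\,t}\,y\,c^{2-s}\bar c^{\,2-t}\,z\bar z$ of $U_1/J$ is affine in each of $s,t\in\{0,1,2\}$.
As $xy$ is a tooth, $h(0,0)=0$. As $xz$ and $xcz$ are teeth, the Serre relation gives $xc^2z\in J$, so $h(2,t)=0$ for all $t$.
As $xc\bar z$ and $xc\bar c\bar z$ are teeth, we likewise get $xc\bar c^{\,2}\bar z\in J$, so $h(1,2)=0$ and then $h(0,2)=0$.
Thus $h$ vanishes on $\{0,2\}^2$. Hence $h(1,1)=0$, which is~\eqref{eq:variable}.

Next, let $x$ be the prefix of $u$ that precedes the block $D_C^4$. The element $xD_C^s\,y_C\,D_C^{5-s}$ is a polynomial in $s$
of degree $\leq3$, being the restriction to the diagonal of a function that is affine in each of three exponents.
It lies in $J$ for $s=0,1,2,3$. Hence
\begin{equation}\label{eq:clause}
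  x\,D_C^5\,y_C\in J.
\end{equation}

For a tuple $t=(t_o)$ with $0\leq t_o\leq5$, consider
\[
  f(t)=\prod_Xu_X\cdot\prod_o\big(d_o^{t_o}\,z_o\,d_o^{5-t_o}\big)\cdot\prod_Cy_C\ \in\ U_1/J.
\]
This is affine in each $t_o$, and $f(4,\ldots,4)=u\neq0$. So $f(t^*)\neq0$ for some $t^*$ with all $t^*_o\in\{0,5\}$.
By~\eqref{eq:variable} and commutation, $f(t)=0$ whenever $t_o=t_{o'}=0$ for occurrences $o,o'$ of opposite literals.

Now fix a clause $C$, and assume that $t_o=5$ for all $o$ in $C$. If the remaining $t_o$ lie in $\{4,5\}$, then $f(t)=0$
by~\eqref{eq:clause} and commutation. As $f$ is affine in each of them, $f(t)=0$ for all their values.

Therefore, the occurrences $o$ with $t^*_o=0$ meet every clause and involve no pair of opposite literals.
Making their literals true satisfies $\Phi$.
\end{proof}


\subsection{Hardness}
\

We can now prove our last result.

\begin{theorem}\label{thm:NP}
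The following problem is NP-hard. Given a symmetric generalized Cartan matrix with entries in unary, an order on its alphabet,
and a Lyndon word written out in full, decide whether this word is standard for $\fn^+$.
\end{theorem}

\begin{proof}
Satisfiability of formulas $\Phi$ as above is NP-complete~\cite{Ka}. The comb of $\Phi$ can be written down in polynomial time.
Its blocks have length $\leq12$, and its tail is governed by one order. By Theorem~\ref{thm:realization}(b), we can compute in
polynomial time a Lyndon word that is standard iff this comb is independent. By Lemmas~\ref{lem:sat} and~\ref{lem:unsat},
this happens iff $\Phi$ is satisfiable.
\end{proof}


\begin{thebibliography}{XXX}

\bibitem[A]{A}
I.~Angiono,
  {\em A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems},
J.\ Eur.\ Math.\ Soc.\ {\bf 17} (2015), 2643--2671.

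\bibitem[AT]{AT}
Y.~Avdieiev, A.~Tsymbaliuk,
  {\em Affine standard Lyndon words: A-type},
Int.\ Math.\ Res.\ Not.\ IMRN (2024), no.~21, 13488--13524.

\bibitem[D]{D}
V.~Drinfeld,
  {\em Quantum groups},
Proceedings of the ICM (Berkeley, 1986), Amer.\ Math.\ Soc.\ (1987), 798--820.

\bibitem[ET1]{ET1}
C.~Elkins, A.~Tsymbaliuk,
  {\em Affine standard Lyndon words},
preprint, arXiv:2505.15432.

\bibitem[ET2]{ET2}
C.~Elkins, A.~Tsymbaliuk,
  {\em Chains of affine standard Lyndon words},
preprint, arXiv:2605.15027.

\bibitem[GK]{GK}
O.~Gabber, V.~Kac,
  {\em On defining relations of certain infinite-dimensional Lie algebras},
Bull.\ Amer.\ Math.\ Soc.\ (N.S.) {\bf 5} (1981), 185--189.

\bibitem[K]{K}
V.~Kac,
  {\em Infinite dimensional Lie algebras},
3rd edition, Cambridge University Press (1990).

\bibitem[Ka]{Ka}
R.~Karp,
  {\em Reducibility among combinatorial problems},
Complexity of computer computations, Plenum (1972), 85--103.

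\bibitem[Kh]{Kh}
V.~Kharchenko,
  {\em A quantum analog of the Poincar\'e-Birkhoff-Witt theorem},
Algebra and Logic {\bf 38} (1999), 259--276.

\bibitem[LR]{LR}
P.~Lalonde, A.~Ram,
  {\em Standard Lyndon bases of Lie algebras and enveloping algebras},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 347} (1995), 1821--1830.

\bibitem[Le]{L}
B.~Leclerc,
  {\em Dual canonical bases, quantum shuffles and $q$-characters},
Math.\ Z.\ {\bf 246} (2004), 691--732.

\bibitem[Lo]{Lo}
M.~Lothaire,
  {\em Combinatorics on words},
Cambridge University Press (1997).

\bibitem[M]{M}
N.~Mn\"ev,
  {\em The universality theorems on the classification problem of configuration varieties and convex polytopes varieties},
Lecture Notes in Math.\ {\bf 1346}, Springer (1988), 527--543.

\bibitem[R]{R}
M.~Rosso,
  {\em Lyndon bases and the multiplicative formula for $R$-matrices},
unpublished preprint (2002).

\bibitem[U]{U}
S.~Ufer,
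  {\em PBW bases for a class of braided Hopf algebras},
J.\ Algebra {\bf 280} (2004), 84--119.

\end{thebibliography}

\end{document}
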